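# Meta Distribution of the SIR in Ultra-Dense Euclidean Matchings: The Exponent 7/16

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $N$ transmitters and $N$ receivers are paired by the shortest bipartite Euclidean matching (BEM), every link distance depends on the whole network. The meta distribution of the signal-to-interference ratio (SIR) has therefore been approximated using a fitted distance law. The Gamma model predicts that a proportion of order $(1-u)^{\delta}/\log N$ of the links achieve a reliability $u$ close to one, where $2/\delta$ is the pathloss exponent. We analyse the matching itself and prove that the proportion is $(1-u)^{3\delta/4}(\log N)^{-7/16}$, up to powers of $\log\log N$. This holds for fixed $u$, and for outage targets $1-u$ that shrink as a power of $\log N$ within an explicit range. All moments of positive order also scale as $(\log N)^{-7/16}$. The results follow from a new law for the short edges of the planar matching.

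**Index Terms:** Euclidean matching, meta distribution, stochastic geometry, ultra-dense networks, optimal transport.

## I. Introduction

The reliability of a wireless link depends on how its length compares with the distances to nearby interferers. The meta distribution of the SIR [1] records this across a network, as the proportion of links whose success probability exceeds a target. It is tractable in the Poisson bipolar model, where link distances are prescribed. When devices must find distinct partners, they compete for them, and a BEM is a more natural model [2].

The mean link in a planar BEM is longer than the spacing of the nodes by a factor of order $\sqrt{\log N}$ [3]. Reliable links are therefore exceptionally short ones. Kartun-Giles, Koufos and Kim [4] estimated their number by fitting distance distributions to the mean and treating the interference as independent of the distance. They favoured a Gamma distribution, and called for an analysis that uses the matching directly.

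Matching theory has since advanced. For the quadratic cost, the constant predicted in [5] was established in [6], and the displacements were studied in [7], [8]. For the total length, which is the cost relevant here, Armegioiu, Goldman, Grotto and Trevisan [9] recently identified the leading constant, using a martingale indexed by scale and a Monge–Ampère flow. An almost sure version, for one sample on the square, appears in [10]. These results do not determine the vanishing proportion of short links. To our knowledge, its decay rate was unknown.

We determine this rate, and with it the scaling of the meta distribution. The scale martingale and the Monge–Ampère profile, which we use in Legendre-dual form, come from [9]. We add a local, quantitative analysis that stays accurate in the rare regions containing most of the short links. We then count those links by a geometric insertion argument. Related intermittency appears in critical drift-diffusion [11], and inserting a vertex is a familiar device in mean-field matching [12].

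Section II gives the model. Section III states and proves the results, and Section IV discusses their scope.

## II. Preliminaries

The SIR is scale invariant, so we work on the square flat torus $\mathbb T$ of area $N$. Place $N$ transmitters and $N$ receivers independently and uniformly. Label them so that the links of the almost surely unique shortest perfect matching are $(x_i,y_i)$, and put $v_i=y_i-x_i$. The *typical link* is chosen uniformly, and its length is $R$.

Assume Rayleigh fading, pathloss exponent $\eta=2/\delta>2$, SIR threshold $\theta>0$, and interferers that are independently active with probability $\xi\in(0,1]$. Given the points, link $i$ has reliability [1], [4]

$$P_s=\prod_{j\ne i}\Big(1-\xi+\frac{\xi}{1+\theta|v_i|^\eta|x_j-y_i|^{-\eta}}\Big).\tag{1}$$

For the typical link, set $\bar F(\theta,u)=\mathbb P(P_s>u)$ and $M_b(\theta)=\mathbb E P_s^b$. Thus $\bar F$ is the expected proportion of links with reliability above $u$.

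We use two classical facts. First, $\mathbb ER=O(\sqrt{\log N})$ [3]. Second, a matching is shortest if and only if some 1-Lipschitz *potential* $\phi$ satisfies $\phi(y_i)-\phi(x_i)=|v_i|$ for all $i$. Such a $\phi$ maximises $\sum_i(\phi(y_i)-\phi(x_i))$ among 1-Lipschitz functions [13].

Throughout, $N$ is large, $c,C$ are positive constants, and $\lesssim,\asymp$ hide constant factors. We write $\mathbb D$ for the closed unit disc, $\hat y=y/|y|$, and

$$\Lambda=\log\log N,\quad g=\Lambda^2,\quad \kappa=g^{-3},\quad L=(\log N)^{10},\quad \nu_N=(\log N)^{-7/16}.$$

The relation $X\doteq Y$ means $\Lambda^{-C}Y\le X\le\Lambda^CY$. A quantity is *negligible* if it is $O((\log N)^{-C})$ for every $C$, as $e^{-cg}$ is. Equality up to a negligible term is written $\approx$.

Choose $m\in[g^{200},g^{200}+1]$ with $e^m$ an integer, and put $t_k=\frac12\log N-km$. *Generation $k$* is the partition of $\mathbb T$ into grid squares of side $e^{t_k}$. Let $n$ satisfy $m\le t_n<2m$, and call the squares of generation $n$ *cells*. Brackets $\langle\cdot\rangle$ denote the expected average over cells.

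## III. Meta Distribution for Shortest Matchings

### A. Main results

Fix $\iota\in(0,1/6)$.

**Theorem 1.** Uniformly for $(\log N)^{-1/2+\iota}\le r\le(\log N)^{1/6-\iota}$,

$$\mathbb P(R\le r)\doteq r^{3/2}(\log N)^{-7/16}.$$

**Theorem 2.** Fix $\eta,\theta,\xi$, a moment order $b>0$, and $u_0\in(0,1)$. Then

$$M_b(\theta)\doteq(\log N)^{-7/16},\qquad \bar F(\theta,u)\doteq(1-u)^{3\delta/4}(\log N)^{-7/16}.$$

The second estimate is uniform over $u\in[u_0,1)$ with $(1-u)^{1/\eta}\ge(\log N)^{-1/2+\iota}$.

None of the distance models in [4] has this behaviour:

| Link distances | Order of $M_1(\theta)$ |
|---|---|
| Fixed at the node spacing | $1$ |
| Fixed at the mean BEM distance | $N^{-c}$ |
| Rayleigh or Gamma | $(\log N)^{-1}$ |
| Exponential | $(\log N)^{-1/2}$ |
| The actual matching | $(\log N)^{-7/16+o(1)}$ |

The Gamma model was motivated by a distance density that is linear at the origin [14], which gives a distribution function proportional to $r^2$. Theorem 1 shows that this does not persist up to the distances that govern reliability.

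### B. The local shape of the links

Informally, the links in a cell $S$ point along a common vector $q_S$ and have length about $\varepsilon_S^{-1/4}$, where $\varepsilon_S=1-|q_S|^2$. The precise statement we need is the following.

**Proposition 1.** Place $N$ or $N-1$ random pairs on $\mathbb T$. There are random vectors $q_S$ with $|q_S|<1$ such that, for each fixed $a\in[1/3,2/3)$,

$$\langle\varepsilon_S^{3a/4}\rangle\doteq(\log N)^{-\zeta(a)},\qquad\zeta(a)=\frac{a(5-3a)}4,\tag{2}$$

and

$$\langle D_S^{1/2}\rangle\le\Lambda^C\nu_N,\qquad D_S=\frac1{|S|}\sum_{x_i\in S,\ |v_i|\le L}(|v_i|-q_S\cdot v_i).\tag{3}$$

Note that $\zeta(1/2)=7/16$. The proof follows the average slope of a potential through the generations.

#### 1) A concave profile

Solve $U'U''=r/U^2$ with $U(0)=1$, $U'(0)=0$ and $U$ decreasing. Near zero, the integrated equation is a contraction on analytic functions of $r^2$. The solution is concave, so it reaches zero at some finite $r_0$. Replacing it by $U(r_0r)/r_0$ gives a radial function on $\mathbb D$ that vanishes on the boundary and satisfies $\det D^2U=U^{-2}$.

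The function $\Omega=|U'|^3U/r$ satisfies $\Omega(0)=0$ and

$$\Big(\frac{3-\Omega}{U}\Big)'=\frac{\Omega}{rU}.$$

Hence $\Omega<3$. Since $|U'|$ is bounded below near $r=1$, integration gives $3-\Omega\lesssim U(1+|\log U|)$. Thus $|U'|^3U\asymp1$ there, which determines the order of $U$ and makes $1/U$ integrable. With $\varepsilon(p)=1-|p|^2$, we obtain

$$U\asymp\varepsilon^{3/4},\qquad 0\le3-\Omega\lesssim U.\tag{4}$$

Define $A(p)=(-UD^2U)^{1/2}$ and $|w|_p=|A(p)w|/U(p)$. The matrix $A$ has determinant one and radial eigenvalue $\asymp\varepsilon^{-1/4}$, so

$$|w|_p\asymp\varepsilon^{-1/2}|w|+\varepsilon^{-1}|p\cdot w|.$$

In particular, $\varepsilon(p+w)\asymp\varepsilon(p)$ when $|w|_p\le c$. For $p'\in\mathbb D$, the inequality $|p'-p|^2\le2(1-p\cdot p')$ gives

$$|p'-p|_p\lesssim\frac{1-p\cdot p'}{\varepsilon(p)}\lesssim1+|p'-p|_p.$$

The middle expression is affine in $p'$. Averaging it, and applying it to $p'\pm w$ with $|w|_{p'}=c$, gives respectively

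$$\mathbb E|p'-p|_p\lesssim1\ \text{ if }\mathbb Ep'=p,\qquad |w|_p\lesssim(1+|p'-p|_p)|w|_{p'}.\tag{5}$$

For $a\in[1/3,1]$ and $p+w\in\mathbb D$, put $X=Aw/U$ and

$$G_a=1+a\frac{\nabla U(p)\cdot w}{U(p)}-\Big(\frac{U(p+w)}{U(p)}\Big)^a.$$

The differential equation gives $|D^iU(w,\dots,w)|\lesssim U|w|_p^i$ for $i\le3$. Taylor expansion for small $X$, and convexity of $G_a$ for large $X$, yield

$$G_a=\tfrac12X\cdot T_aX+O(|X|^3),\qquad G_a\asymp\min(|X|,|X|^2).\tag{6}$$

Here $T_a=aI+a(1-a)(A^{-1}\nabla U)^{\otimes2}$, whose trace is $2a+a(1-a)\Omega$.

We also need an oscillation bound. For a 1-Lipschitz $f$ and $\varrho>0$, set

$$\tilde f(y)=\frac{f(z+\varrho Ay)-p\cdot\varrho Ay}{\varrho U},\qquad\text{so that}\quad|\nabla\tilde f|=|\nabla f-p|_p.$$

For $w\in2\hat p+\mathbb D$ we have $|Aw|-p\cdot Aw\lesssim U$, with $\hat p$ arbitrary if $p=0$. Therefore $\tilde f(y+hw)-\tilde f(y)\le Ch$ for $h>0$. Averaging over $w$, forwards and backwards from $y$, gives for any constant $\bar f$

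$$|\tilde f(y)-\bar f|\lesssim h+h^{-2}\int_{y+3h\mathbb D}|\tilde f-\bar f|.\tag{7}$$

#### 2) Regularity of the point configuration

Let $\mu=\sqrt\pi\sum_i(\delta_{y_i}-\delta_{x_i})$. Fix a smooth radial probability density $\rho$ supported in $\mathbb D$. Let $\rho_1$ be the function supported in $\mathbb D$ with $\nabla\rho_1=-y\rho$.

A matrix has *scale* $s\ge0$ if it equals $e^sA$ with $A$ symmetric positive definite, $\det A\ge1$ and $\|A\|\le L$. For such a matrix $B$, write

$$f_B(z)=\int f(z+By)\rho(y)\,dy,\qquad \omega[B](x)=\frac1{\sqrt{\det B}}\int\omega(B^{-1}(x-z))\,d\mu(z).$$

The kernel $\omega$ ranges over $\rho$, the derivatives of $\rho_1$ of orders zero to two, and a fixed smooth nonnegative bump equal to one on $3\mathbb D$. For $\det A=1$, define

$$Z_A^{s,t}=\int_s^te^h\rho_1[e^hA]\,dh,\qquad Y_A^{s,t}=A\nabla Z_A^{s,t}=\int_s^t(\nabla\rho_1)[e^hA]\,dh.$$

**Lemma 1.** With probability $1-O(N^{-C})$ for every $C$, the following hold at scales up to $t_0-g/2$.

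(a) Everywhere $|\omega[B]|\le(\log N)^2$, also when $\mu$ is restricted to a grid square.

(b) Let $h\in\{g,m\}$, let $t$ be one of $0,\ t_j\pm g,\ t_j-g/2$, and let $Q$ be a grid square of side at least $e^{t+g/2}$. Only a negligible fraction of $Q$ lies within $e^{t+g/4}$ of a point where $|\omega[B]|>h^2$ for some $B$ of scale in $[t-2h,t]$.

(c) For all $A$ of scale zero and determinant one, the average of $(Y_A^{t_{j+1}+g,\,t_j-g})^{\otimes2}$ over any square of generation $j<n$ is $\frac m2I+O(g)$.

(d) Each cell $S$ contains $(1+o(1))|S|$ transmitters, and at most $3|S|$ points lie within distance $L$ of it. There is a constant $c_0>0$ such that, for every centred ellipse $E$ of area $\pi c_0^2$ and diameter at most $L$, at most $|S|/100$ transmitters $x\in S$ have another point in $x+E$.

Parts (a) and (b) also hold with $\mu$ replaced by the counting measure of all points minus twice Lebesgue measure.

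*Proof.* Conditioning two unit Poisson processes on their numbers of points multiplies probabilities by $O(N)$. We may therefore use Poisson processes.

Bernstein's inequality gives $\|\omega[B](x)\|_{L^q}\lesssim q$ for $q\ge2$. Let $x$ range over a disc of radius $e^{t+g/4}$, and $B$ over the scales in $[t-2h,t]$. The first derivatives in the five parameters $(e^{-t}x,e^{-t}B)$ have $L^q$ norm at most $qe^{O(h)}$. Cover the parameter set by $e^{O(h)}$ cubes of side $e^{-Ch}$, and apply Morrey's inequality on each with $q=h$. The supremum of $|\omega[B](x)|$ then has $L^h$ norm $O(h)$, so it exceeds $h^2$ with probability at most $(C/h)^h$. With $h=\log N$, the argument covers all positions and scales and proves (a). With $h=g$ or $m$, it shows that the fraction in (b) has negligible mean.

In the coordinate $y=A^{-1}(x-z)$, the kernel of $Y_A^{s,t}$ is $-y/(2\pi|y|^2)$ times the $\rho$-mass of the annulus with radii $e^{-t}|y|$ and $e^{-s}|y|$. The variance density of $\mu$ is $2\pi$, so $\mathbb EY^{\otimes2}=\frac12(t-s)I+O(1)$. Thus (c) holds in mean. So does (d), with room to spare, when $c_0$ is small.

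Each average in (b)–(d) splits, over subsquares, into boundedly many averages of at least $e^{g/3}$ independent terms. These terms have $L^q$ norm $(\log N)^{O(1)}$ for $q=\log N$. By the Marcinkiewicz–Zygmund and Markov inequalities, the deviation from the mean exceeds $e^{-g/12}$ with probability at most $N^{-cg}$. A union bound over squares and polynomially fine nets finishes the proof. In (c) the dependence on $A$ is $N^{O(1)}$-Lipschitz, and in (d) we double the ellipses of the net. ∎

We work on this event until step 6. Along any path of symmetric positive definite matrices $B_h$, differentiation gives

$$-\frac d{dh}\int f_{B_h}\,d\mu=\frac1{\sqrt{\det B_h}}\int\nabla f\cdot\dot B_h(\nabla\rho_1)[B_h]\,dx.\tag{8}$$

Restrict $\mu$ to a grid square $Q$ of side at least $e^{t+g/2}$. By (a), the boundary layer is negligible. For 1-Lipschitz $f$ we obtain

$$\frac1{|Q|}\int_Q(f_{e^sA}-f_{e^tA})\,d\mu\approx\frac1{|Q|}\int_Q\nabla f\cdot AY_A^{s,t}\,dx.\tag{9}$$

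Also by (a), $Y_A^{s,t}=A\nabla Z_A^{s,t}$ has negligible mean on $Q$, and negligible oscillation on squares of side at most $e^{s-g/2}$.

#### 3) An upper bound with a stability term

Let $f$ be any $(1-1/L)$-Lipschitz function. Write $E_k$ for spatial averaging over the squares of generation $k$. Set $p_k=E_k\nabla f$ for $k\le n$ and $p_{n+1}=\nabla f$, which is a martingale. Put

$$U_k=U(p_k),\quad A_k=A(p_k),\quad d_k=|p_{k+1}-p_k|_{p_k},\quad\tau_k=t_k+m^{20}.$$

Since $U_k\gtrsim L^{-3/4}$, negligible errors are also negligible relative to $U_k$. On a square $Q$ of generation $k$, define

$$\Gamma_k=\frac1{|Q|}\int_Q(f-f_{e^{t_k-g}A_k})\,d\mu.$$

For $a\in[1/3,1]$, define the drift error $\mathcal E_k$ by

$$E_kU_{k+1}^a=U_k^a\Big(1-\zeta_k\frac m{\tau_k}-\mathcal E_k\Big),\qquad\zeta_k=\frac a2+\frac{a(1-a)}4\Omega(p_k).\tag{10}$$

**Lemma 2.** For $k<n$ we have $|\Gamma_k-E_k\Gamma_{k+1}|\lesssim m^3U_k$, and

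$$|\Gamma_k|+\sqrt\kappa\sum_{j=k}^{n-1}E_k\big[\sqrt{\tau_j}\,U_j|\mathcal E_j|\big]\le(1+C\kappa)\sqrt{\tau_k}\,U_k.\tag{11}$$

*Proof.* Move from $e^{t_k-g}A_k$ to $e^{t_{k+1}-g}A_{k+1}$ in three stages. Shrink to scale $t_{k+1}+g$, shrink further to scale $t_{k+1}-g$, and then interpolate linearly from $A_k$ to $A_{k+1}$. The interpolated matrices have determinant at least one. Equations (8) and (9) give

$$\begin{aligned}\Gamma_k-E_k\Gamma_{k+1}\approx E_k\big[&(p_{k+1}-p_k)\cdot A_kY+(p_{k+2}-p_k)\cdot A_kY'\\&+(p_{k+2}-p_{k+1})\cdot(A_{k+1}-A_k)Y''\big],\end{aligned}$$

where $Y$ is the field in Lemma 1(c). By parts (a) and (b), we may truncate so that $|Y|\le m^3$ and $|Y'|,|Y''|\le2g^3$, at negligible cost and preserving (c).

The last two terms are bounded by

$$Cg^3\big(U_kd_k+U_{k+1}d_{k+1}+U_k|p_{k+2}-p_{k+1}|_{p_k}\big).$$

Apply (5) to the final summand. Where $d_k\le c$, it is $O(U_{k+1}d_{k+1})$. Elsewhere, its $E_{k+1}$-average is $O(U_kd_k)$. With $X=A_k(p_{k+1}-p_k)/U_k$, it follows that

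$$\Gamma_k-E_k\Gamma_{k+1}=U_kE_k[X\cdot Y]+O\big(g^3E_k[U_kd_k+U_{k+1}d_{k+1}]\big),\tag{12}$$

up to a negligible term. Since $E_jd_j\lesssim1$, this proves the first claim.

Write $\tau=\tau_k$ and let $\beta=\pm\sqrt\kappa$. By (6), the expression

$$\pm X\cdot Y+Cg^3|X|-\sqrt{\tau_{k+1}}\,G_1-\beta\sqrt\tau\,G_a$$

is negative unless $|X|\lesssim m^3/\sqrt\tau$. In that range, maximising its quadratic approximation bounds it by

$$\frac{Y\cdot(I-\beta T_a)Y+C(\kappa|Y|^2+g^3|Y|+g^6)}{2\sqrt\tau}+\frac{Cm^9}\tau.$$

By Lemma 1(c), this bound has average $m\tau^{-1/2}(\frac12-\beta\zeta_k+O(\kappa))$. Also $E_kG_a=\zeta_km/\tau+\mathcal E_k$ and $U_kE_kG_1=U_k-E_kU_{k+1}$. Choosing the sign of $\beta$ opposite to that of $\mathcal E_k$ gives

$$\begin{aligned}&U_kE_k[\pm X\cdot Y+Cg^3d_k]+\sqrt{\kappa\tau_k}\,U_k|\mathcal E_k|\\&\qquad\le\sqrt{\tau_k}\,U_k-\sqrt{\tau_{k+1}}\,E_kU_{k+1}+C\kappa m\tau_k^{-1/2}U_k.\end{aligned}\tag{13}$$

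At generation $n$, equations (9) and (5) show that the scales from $t_n-g$ down to zero contribute $O(m^3U_n)$ to $\Gamma_n$. For the remainder, (7) and Poincaré's inequality give

$$|f(z)-f_{A_n}(z)|\lesssim U_n\Big(1+\int_{z+3A_n\mathbb D}|\nabla f-p_n|_{p_n}\Big),$$

with $p_n$ fixed at its value on the cell. Sum over the points $z$ of the cell. By Lemma 1, these ellipses overlap $O(g^2)$ times outside a negligible fraction of the cell, and $O((\log N)^2)$ times everywhere. Hence

$$|\Gamma_n|+Cg^3U_nE_nd_n\le C'm^3U_n\le\sqrt{\tau_n}\,U_n.$$

Now sum (12) and (13) over the generations. Concavity gives $E_kU_j\le U_k$, and $\sum_{j\ge k}m\tau_j^{-1/2}\lesssim\sqrt{\tau_k}$. This proves (11). ∎

#### 4) When the upper bound is attained

Let $k_*$ be the last generation with $t_{k_*}\ge m^{21}$.

**Lemma 3.** Let $Q$ have generation $k\le k_*+1$, and let $\varepsilon(p)\ge L^{-1/2}$. There is a Lipschitz function $\Psi$, vanishing outside $Q$, such that

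$$|p+\nabla\Psi|\le1-1/L,\qquad\int\Psi\,d\mu\ge(1-C\kappa)\sqrt{\tau_k}\,U(p)|Q|.$$

*Proof.* We build a martingale starting at $q_k=p$, stopped at generation $n$ or when $\varepsilon(q_j)<1/L$. Consider a square $Q'$ of generation $j$ on which it has not stopped. Put $s=t_{j+1}+g$, $t=t_j-g$, $A=A(q_j)$, $U=U(q_j)$ and $Y=Y_A^{s,t}$.

Choose a smooth cutoff $\chi$ supported inside $Q'$, varying on the length $e^{t+g/4}$ and vanishing where $|Y|>m^3$. By Lemma 1(b), we can take $\chi=1$ outside a negligible fraction of $Q'$. Set

$$\psi_j=\chi U\tau_j^{-1/2}Z_A^{s,t},\qquad q_{j+1}=q_j+E_{j+1}\nabla\psi_j.$$

By Lemma 1(a), $\nabla\psi_j\approx q_{j+1}-q_j$ and $A\nabla\psi_j/U\approx\chi Y/\sqrt{\tau_j}$. The increment is small in $|\cdot|_{q_j}$, so $|q_{j+1}|<1$. By (6) and Lemma 1(c),

$$\sqrt{\tau_j}\,U-\sqrt{\tau_{j+1}}\,E_jU(q_{j+1})=(1+O(\kappa))\,mU/\sqrt{\tau_j}.\tag{14}$$

We claim that $|Q'|^{-1}\int\psi_j\,d\mu$ has the same form as the right side. Up to powers of $\log N$, we have $|\psi_j|\le e^t$ and $|D^2\psi_j|\le e^{-s}$. The first bound makes the contribution of $(\psi_j)_{e^{t+g/2}A}$ negligible. The second does the same for $\psi_j-(\psi_j)_A$ and, after integration by parts in (8), for the scales in $[0,s-g/2]$. The remaining scales contribute

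$$U\tau_j^{-1/2}E_j\big[\chi Y\cdot(Y+O(g^3))\big]=(1+O(\kappa))\,mU/\sqrt{\tau_j},$$

as claimed.

Sum over squares and generations, and telescope (14). The average terminal value of $\sqrt{\tau_j}U(q_j)$ is at most

$$\sqrt{\tau_n}\,U(p)+C\sqrt{\tau_k}\,L^{-3/4}\lesssim\kappa\sqrt{\tau_k}\,U(p).$$

Finally, $p+\sum\nabla\psi_j$ is negligibly close to the terminal $q_j\in\mathbb D$. Thus $\Psi=(1-\kappa)\sum\psi_j$ has both properties. ∎

From now on, take $f=(1-1/L)\phi$ for a potential $\phi$. This $f$ maximises $\int f\,d\mu$ among $(1-1/L)$-Lipschitz functions. Call a square *flat* if $E_kd_k\le1/m$, and *degenerate* if $\varepsilon(p_k)<L^{-1/2}$.

**Lemma 4.** On every flat, nondegenerate square of generation $k\le k_*$,

$$\Gamma_k\ge(1-C\kappa)\sqrt{\tau_k}\,U_k.\tag{15}$$

With probability $1-o(1)$, this also holds for $k=0$.

*Proof.* Let $Q$ be the square, $p=p_k$, $\varrho=e^{t_k-m/2}$ and $h=m^{-1/12}$. Tile all but a negligible fraction of $Q$ by patches $z+\varrho A_k[-1,1]^2$.

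Smoothing $f$ isotropically at scale $t_{k+1}+g$ changes each $\tilde f$ negligibly, and replaces $\nabla f$ by a local average of $p_{k+1}$, up to a negligible error. Flatness and the Markov and Poincaré inequalities therefore show that, on all but a fraction $O(h^6)$ of the patches, $\tilde f$ is within $O(h^6)$ of a constant $\bar f$ in $L^1$. Applying (7) with radius $h^2$ gives $|\tilde f-\bar f|\le C_1h^2$ for $|y|_\infty\le1-h$.

On that region, truncate $\tilde f$ to lie between the two functions

$$\bar f\pm C_1h\,(|y|_\infty-1+2h)_+.$$

This preserves the boundary values. Every new slope is within $O(h)$ of $p$ in $|\cdot|_p$, so the resulting function $f'$ is still $(1-1/L)$-Lipschitz. It has mean slope $p$ on $Q$. It is affine with slope $p$ on the cores $|y|_\infty\le1-2h$, which fill a fraction $1-O(h)$ of $Q$.

Add to $f'$ the function from Lemma 3 in every child of $Q$ that is contained in a core. Optimality of $f$ gives

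$$|Q|^{-1}\int(f-f')\,d\mu\ge(1-C\kappa)\sqrt{\tau_k}\,U_k.$$

Since $|f-f'|\lesssim\varrho$, Lemma 1(a) shows that the left side is $\approx\Gamma_k(f)-\Gamma_k(f')$.

Now $\Gamma_{k+1}(f')=0$ on children well inside the cores. The other children occupy a fraction $O(h)$ of $Q$. Apply Lemma 2 to $f'$ and then Hölder's inequality, using that $U^{4/3}$ is comparable to the concave function $\varepsilon$. This gives

$$|\Gamma_k(f')|\lesssim(m^3+h^{1/4}\sqrt{\tau_k})\,U_k\lesssim\kappa\sqrt{\tau_k}\,U_k,$$

which proves (15).

For $k=0$ we have $p_0=0$, and Lemma 3 bounds $\int f\,d\mu$ from below directly. Let $B=e^{t_0-g}I$. By Parseval's identity, $\mu$ smoothed with $B$ has expected squared $H^{-1}$ norm $O(Ng)$. Thus $|\int f_B\,d\mu|\le gN$ with probability $1-O(1/g)$, and (15) follows. ∎

#### 5) Moments of the slope

Fix $a\in[1/3,2/3)$ and write $\zeta=\zeta(a)<1/2$. By (4), $0\le\zeta-\zeta_j\lesssim U_j$. Put $W_j=U_j^a+C_2U_j$ with $C_2$ large. Apart from the drift errors and factors $1+O(m^2/\tau_j^2)$, equation (10) makes $\tau_j^{-\zeta}U_j^a$ a submartingale. Used with the exponents $a$ and $1$, it makes $\tau_j^{-\zeta}W_j$ a supermartingale.

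Suppose that (15) holds on a square of generation $k$. Let $k<l\le n$ with $\tau_l\ge\tau_k/9$. By (11), for both exponents,

$$\sum_{j=k}^{l-1}E_k[U_j|\mathcal E_j|]\lesssim\sqrt\kappa\,U_k.$$

Stop when $U_j<\sqrt\kappa\,U_k$. Before stopping, $U_j^a\le(\sqrt\kappa\,U_k)^{a-1}U_j$, so the drift errors total $O(\kappa^{a/2}U_k^a)$. The stopped squares contribute at most the same order, both when stopped and, by concavity, at generation $l$. Since $\kappa^{a/2}\le1/\Lambda$,

$$E_kU_l^a\ge\Big(1-\frac C\Lambda\Big)\Big(\frac{\tau_l}{\tau_k}\Big)^\zeta U_k^a,\qquad E_kW_l\le\Big(1+\frac C\Lambda\Big)\Big(\frac{\tau_l}{\tau_k}\Big)^\zeta W_k.\tag{16}$$

On a square that is not flat, (6) gives instead

$$E_kU_{k+1}^a\le(1-cm^{-2})U_k^a,\qquad E_kW_{k+1}\le(1-cm^{-2})W_k\le\Big(\frac{\tau_{k+1}}{\tau_k}\Big)^\zeta W_k.\tag{17}$$

For an upper bound, descend from $\mathbb T$ to generation $k_*$ as follows.

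- At a degenerate square, stop. By concavity, such squares contribute $O(L^{-1/8})$ in total.
- At any other square that is not flat, advance one generation by (17).
- At any other flat square, advance by (16) until $\tau$ has halved or $k_*$ is reached.

Each branch uses (16) only $O(\Lambda)$ times. Hence

$$E_0U_{k_*}^a\lesssim(\tau_{k_*}/\tau_0)^\zeta+L^{-1/8}.\tag{18}$$

For a lower bound, start from $\mathbb T$, where (15) holds with probability $1-o(1)$. Consider a square satisfying (15) with $\tau_k\ge8\tau_{k_*}$. The total decrease of $E_kU_l^a$ in $l$ is at most $U_k^a$. By (17), some $l$ with $\tau_l\in[\tau_k/4,\tau_k/2]$ therefore satisfies

$$E_k[U_l^a;\ \text{not flat}]\lesssim(m^3/\tau_k)\,U_k^a.$$

Advance to this $l$ by (16). Discard the squares that are degenerate or not flat, and repeat on the others, which satisfy (15). Once $\tau_k<8\tau_{k_*}$, advance directly to $k_*+1$. There are $O(\Lambda)$ steps, and the discarded degenerate squares cost $O(L^{-1/8})$ in total. Thus, with probability $1-o(1)$,

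$$E_0U_{k_*+1}^a\ge c(\tau_{k_*}/\tau_0)^\zeta-CL^{-1/8}.\tag{19}$$

#### 6) Proof of Proposition 1

On a square $Q$ of generation $k_*$, let $B=e^{t_{k_*}-g}A_{k_*}$. For a cell $S\subset Q$, let $q_S$ be the value of $\nabla f_B$ at its centre. Off the event of Lemma 1, put $q_S=0$.

The field $\nabla f_B$ oscillates negligibly within distance $L$ of a cell. Up to negligible errors, it is a local average of $p_{k_*+1}$ and has mean $p_{k_*}$ on $Q$. By concavity, the cell average of $U(q_S)^a$ lies between the left sides of (19) and (18), again up to negligible errors. Since $\tau_{k_*}=\Lambda^{O(1)}$, $\tau_0\asymp\log N$ and $L^{-1/8}=(\log N)^{-5/4}$, this proves (2).

A link with both ends in $Q$ contributes

$$(1-1/L)|v_i|-\big(f_B(y_i)-f_B(x_i)\big)\ge0$$

to $|Q|\Gamma_{k_*}/\sqrt\pi$. If $x_i\in S$ and $|v_i|\le L$, this is $\approx|v_i|-q_S\cdot v_i-|v_i|/L$. A link with exactly one end in $Q$ contributes at most $Le^{t_{k_*}-g}$ in absolute value. By translation invariance, the expected fraction of links joining different squares is $O(e^{-t_{k_*}}\mathbb ER)$.

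The average of $D_S$ over $Q$ is therefore at most $|\Gamma_{k_*}|$ plus an error of overall mean $O((\log N)^{-9})$. Jensen's inequality, (11), and (18) with $a=1/2$ give (3). ∎

### C. Counting the short links

Let $\Phi$ be a configuration of $N-1$ pairs. Add a transmitter $x$ and take it as the origin. Let $V$ be the set of positions $y$, in the fundamental square centred at $x$, for which $(x,y)$ belongs to a shortest matching of $\Phi\cup\{x,y\}$. A transmitter has $N$ candidate partners, each with density $1/N$. Hence, for $G\ge0$,

$$\mathbb E\,G(\Phi,x,v)=\mathbb E^\circ\int_VG(\Phi,x,y)\,dy.\tag{20}$$

On the left, $(x,v)$ is the typical link and $\Phi$ is the rest of the network. Under $\mathbb E^\circ$, the point $x$ and the points of $\Phi$ are independent and uniform.

Define $\Delta(z,y)=|z|+|y|-|z-y|$. Since $(|z|+|y|)^2-|z-y|^2=|z||y||\hat z+\hat y|^2$,

$$\tfrac14\min(|z|,|y|)\,|\hat z+\hat y|^2\le\Delta(z,y)\le\tfrac12\min(|z|,|y|)\,|\hat z+\hat y|^2.\tag{21}$$

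The best matching that joins $y$ to a transmitter $z$ of $\Phi$ costs $|z-y|$ plus a term independent of $y$. Consequently there are numbers $s_z$ such that

$$V=\{y:\Delta(z,y)\le s_z\text{ for all }z\},\tag{22}$$

where $z$ ranges over the periodic copies of the transmitters of $\Phi$.

The set $V$ contains the position $y_0$ of some receiver of $\Phi$. Indeed, if $\phi$ is a potential for $\Phi$, so is $\max_i(\phi(y_i)-|\cdot-y_i|)$. This potential certifies a link from $x$ to the position of the receiver that attains the maximum at $x$.

**Lemma 5.** Let $y_0$ be any point of $V$ with $|y_0|\ge H\ge s>0$. Suppose that $s_z\ge s$ whenever $|z|\ge H$. Suppose also that every transmitter of $\Phi$ with $|z|<H$ is at distance at least $\sqrt{sH}$ from the line $\mathbb Ry_0$. Then, for a small absolute constant $c$,

$$V\supset\{y:|y|\le cH,\ |y||\hat y-\hat y_0|^2\le cs\}.$$

*Proof.* Take such a $y$. For $|z|\ge H$, (21) gives

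$$\Delta(z,y)\le|y||\hat z+\hat y_0|^2+|y||\hat y-\hat y_0|^2\le4c\Delta(z,y_0)+cs\le s_z.$$

For $|z|<H$, use the identity

$$\Delta(z,y_0)-\Delta(z,y)=\Delta(z-y,y_0-y)-\Delta(-y,y_0-y).$$

The point $y$ is within $c\sqrt{sH}$ of the line. The direction of $y_0-y$ differs from $\hat y_0$ by at most $Cc\min(\sqrt{s/H},|\hat y-\hat y_0|)$. By (21), the subtracted term is $O(cs)$. The vector $z-y$ has length at most $2H$ and normal component at least $\frac12\sqrt{sH}$. By (21) again, the first term is at least $s/512$. For small $c$, we conclude that $\Delta(z,y)\le\Delta(z,y_0)\le s_z$. ∎

For $s\le r\le cH$, this parabolic region meets $r\mathbb D$ in area $\asymp r^{3/2}\sqrt s$. This is the source of the power $3/2$ in Theorem 1.

**Lemma 6.** Let $r$ be as in Theorem 1, and let $w$ be a unit vector. Suppose that $\operatorname{dist}(x,\Phi)\ge1/L$ and $\sigma:=|V\cap r\mathbb D|\ge r^2(\log N)^{-2}$. Then $\sigma^2\lesssim r^3J\mathcal N$, where

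$$J=\int_{V\cap L\mathbb D}(|y|-w\cdot y)\,dy,\qquad\mathcal N=1+\sum_{z\in\Phi\cap L\mathbb D}\frac1{(|z\cdot w|+L^{-2})(|z\cdot w^\perp|+L^{-2})}.$$

*Proof.* By (21), each constraint in (22) implies $\sigma\lesssim r^2\sqrt{s_z/\min(|z|,r)}$. Thus $s_z\ge\gamma^2\min(|z|,r)$, where $\gamma=c\sigma/r^2\le1$.

Put $s=\gamma^2\min(H,r)$, and let $y_0\in V$ be the receiver position found above. Choose the largest $H\le L$ for which no point of $\Phi$ with $|z|<H$ is closer than $\sqrt{sH}$ to $\mathbb Ry_0$. Then $1/L\le H\le|y_0|$. Write $\alpha=\sqrt{s/H}$ and $\Theta=\alpha+|\hat y_0-w|$. By Lemma 5, $V$ contains a sector of radius $cH$ and opening $\asymp\alpha$ about $\hat y_0$. Therefore

$$J\gtrsim H^3\alpha\Theta^2.$$

If $H\ge r$, this gives $J\gtrsim H^2\Theta\gamma^2r$.

If $H<r$, then $\alpha=\gamma$. The set $\{y\in r\mathbb D:|y|-w\cdot y\le h\}$ has area $O(r^{3/2}h^{1/2})$, so we also have $J\gtrsim r^3\gamma^3$. The geometric mean of the two bounds again gives $J\gtrsim H^2\Theta\gamma^2r$.

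In both cases $\sigma^2\lesssim r^3J/(H^2\Theta)$. If $H=L$, then $H^2\Theta\ge1$. Otherwise, maximality of $H$ provides $z\in\Phi$ with $|z|\le H$ and $|z\cdot w^\perp|\lesssim H\Theta$. Since $H\Theta\ge\gamma/L\ge L^{-2}$, its term in $\mathcal N$ is $\gtrsim1/(H^2\Theta)$. ∎

*Proof of the upper bound in Theorem 1.* In each cell $S$, consider the links that start there and have length at most $L$. Let $w_S$ be the direction of their vector sum, and put

$$\mathcal D_S=\sum|v_i|-\Big|\sum v_i\Big|\le|S|D_S,\qquad\lambda_S^2=(\mathcal D_S+L)/|S|.$$

By (3), $\langle\lambda_S\rangle\le\Lambda^C\nu_N$, for both $N$ and $N-1$ pairs.

Apply Lemma 6 with $w_S$ and $\lambda_S$ computed from $\Phi$ in the cell containing $x$. The cases excluded by its hypotheses contribute $O(r^2(\log N)^{-2})$. By (20),

$$\mathbb P(R\le r)=\mathbb E^\circ\sigma\lesssim r^{3/2}\,\mathbb E^\circ[\lambda_S\mathcal N+J/\lambda_S]+r^2(\log N)^{-2}.\tag{23}$$

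Each point of $\Phi$ contributes $O(\Lambda^2)$ to the integral of $\mathcal N$ over $x$. Lemma 1(d) thus gives $\mathbb E^\circ[\lambda_S\mathcal N]\le\Lambda^C\nu_N$.

By (20) again,

$$\mathbb E^\circ\frac J{\lambda_S}=\frac1N\,\mathbb E\sum_{|v_i|\le L}\frac{|v_i|-w^{(i)}\cdot v_i}{\lambda^{(i)}},$$

where the superscript means that link $i$ has been deleted from its cell. Deletion changes $\mathcal D_S$ by at most $2L$, so $\lambda^{(i)}\ge\lambda_S/\sqrt3$.

Fix a cell. If $|\sum v_j|\ge\frac12\sum|v_j|$, then $|w^{(i)}-w_S|\le2|v_i|/|\sum v_j|$ shows that its numerators sum to at most $\mathcal D_S+4L$. Otherwise they sum to at most $2\sum|v_j|\le4\mathcal D_S$. Hence $\mathbb E^\circ[J/\lambda_S]\lesssim\langle\lambda_S\rangle$, and (23) proves the bound. ∎

*Proof of the lower bound in Theorem 1.* By (2), $\langle\varepsilon_S^{3/8}\rangle\ge\Lambda^{-C}\nu_N$. We work on the event of Lemma 1 and discard three kinds of cells, which together carry at most half of this quantity.

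- Cells with $\varepsilon_S^{3/4}$ outside $[(\log N)^{-1/2-\iota},(\log N)^{-1/2+\iota}]$. By (2) with $a=\frac12\pm\iota$, they carry at most $\Lambda^C\nu_N(\log N)^{-\iota^2/4}$.
- Cells with $D_S>K_0\varepsilon_S^{3/4}$, where $K_0$ is a large power of $\Lambda$. They carry at most $K_0^{-1/2}\langle D_S^{1/2}\rangle$.
- Cells in which more than $|S|/100$ links have $|v_i|>L$ or $\sum_{j\ne i}\min(1,|x_j-x_i|^{-\eta})>g$. This sum has a bounded exponential moment, and $\mathbb ER\lesssim\sqrt{\log N}$. So these cells carry $O((\log N)^{-9})$.

The remaining cells fall into $O(\Lambda)$ dyadic classes $\ell\le\varepsilon_S^{-1/4}<2\ell$. Fix a class with expected frequency at least $\Lambda^{-C}\ell^{3/2}\nu_N$. For a large power $K$ of $\Lambda$, call a link $(x,v)$ *regular* if:

1. $\ell/K\le|v|\le K\ell$;
2. more than half of the other links starting in its cell have directions within $K\ell^{-2}$ of $\hat v$;
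3. no other transmitter within $\ell/K^2$ of $x$ is closer than $1/(K\ell)$ to the line of the link;
4. $I(x):=\sum_{x_j\ne x}|x_j-x|^{-\eta}\le K$.

In a cell of the chosen class, apply Lemma 1(d) to the disc of radius $c_0$, and to the ellipse with semi-axes $c_0\ell$ along $q_S$ and $c_0/\ell$ across it. At least nine tenths of the links have both regions around $x$ free of other points, avoid both exceptions in the third item above, and satisfy

$$(1-|q_S|)|v|+\tfrac12|q_S||v||\hat v-\hat q_S|^2=|v|-q_S\cdot v\lesssim K_0\ell^{-3}.$$

Since $v$ lies outside the ellipse, this forces $\ell/K_0\lesssim|v|\lesssim K_0\ell$ and $|\hat v-\hat q_S|\lesssim K_0\ell^{-2}$. All these links are therefore regular when $K$ is large enough. Thus

$$\mathbb P(\text{regular})\ge\ell^{3/2}\nu_N/K.\tag{24}$$

Now fix $(\Phi,x)$, and let $V_0\subset V$ be the set of receiver positions that give a regular link. Suppose $|V_0|>0$, and let $\alpha$ be the diameter of its set of directions. Conditions 1 and 2 give $|V_0|\lesssim K^2\ell^2\alpha$ and $\alpha\le2K\ell^{-2}$.

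Put $H=\ell/K^2$. Testing (22) on two points of $V_0$ whose directions differ by at least $\alpha/2$ gives $s_z\ge s:=H\alpha^2/64$ for $|z|\ge H$. We have $\sqrt{sH}\le1/(K\ell)$, so condition 3 allows us to apply Lemma 5 with any $y_0\in V_0$. The range of $\ell$ ensures $s\le r\le cH$. Hence

$$|V\cap r\mathbb D|\gtrsim r^{3/2}\sqrt s\gtrsim r^{3/2}\ell^{-3/2}K^{-3}|V_0|.$$

Condition 4 depends only on $(\Phi,x)$. Taking expectations and using (20) and (24), we obtain

$$\mathbb P\big(R\le r,\ I(x)\le K\big)\gtrsim K^{-4}r^{3/2}\nu_N.\tag{25}$$

This completes the proof of Theorem 1. ∎

### D. From link distances to reliability

*Proof of Theorem 2.* If $I(x)\le K$, every interferer is at distance at least $K^{-1/\eta}$ from $x$. If also $R\le\frac12K^{-1/\eta}$, then (1) gives

$$P_s\ge1-2^\eta\xi\theta KR^\eta.$$

Thus $P_s>u$ on the event in (25) when $r=c((1-u)/K)^{1/\eta}$. This radius lies in the range of Theorem 1 with $\iota/2$ in place of $\iota$. Since $3/(2\eta)=3\delta/4$, the lower bound on $\bar F$ follows. The lower bound on the moments follows from $M_b\ge2^{-b}\bar F(\theta,1/2)$.

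For the upper bounds, the number of transmitters within distance $\Lambda$ of the typical receiver is binomial with mean $\pi\Lambda^2$. Outside an event of negligible probability, at least $\Lambda^2$ interferers lie there. In that case

$$P_s\le\Big(1-\frac{\xi z}{1+z}\Big)^{\Lambda^2},\qquad z=\theta(R/\Lambda)^\eta.$$

So $P_s^b$ is negligible when $R>\Lambda$, and Theorem 1 gives $M_b\le\Lambda^C\nu_N$. Moreover, $P_s>u\ge u_0$ forces $z\le1$, and then $z\le2(1-u)/\xi$. This means $R\lesssim\Lambda(1-u)^{1/\eta}$, and Theorem 1 gives the upper bound on $\bar F$. ∎

## IV. Conclusions

We have determined the scaling of the SIR meta distribution in the shortest bipartite matching, without a fitted distance law, an independence approximation or an ergodicity assumption. The expected proportion of reliable links decays with exponent $7/16$ in $\log N$, and with exponent $3\delta/4$ in the outage target. The Gamma model gives $1$ and $\delta$, so it eventually underestimates reliability by an unbounded factor.

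The estimates are asymptotic, and the powers of $\log\log N$ in the proof are large. They do not assess the accuracy of fitted models at moderate network sizes. It remains open whether these factors can be replaced by constants, and how the exponents change when the pairing minimises a different power of the distance.

## References

[1] M. Haenggi, "The meta distribution of the SIR in Poisson bipolar and cellular networks," *IEEE Trans. Wireless Commun.*, vol. 15, 2016.

[2] A. P. Kartun-Giles, S. Jayaprakasam and S. Kim, "Euclidean matchings in ultra-dense networks," *IEEE Commun. Lett.*, vol. 22, 2018.

[3] M. Ajtai, J. Komlós and G. Tusnády, "On optimal matchings," *Combinatorica*, vol. 4, pp. 259–264, 1984.

[4] A. P. Kartun-Giles, K. Koufos and S. Kim, "Meta distribution of SIR in the Internet of Things modelled as a Euclidean matching," arXiv:1910.13216.

[5] S. Caracciolo, C. Lucibello, G. Parisi and G. Sicuro, "Scaling hypothesis for the Euclidean bipartite matching problem," *Phys. Rev. E*, vol. 90, 012118, 2014.

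[6] L. Ambrosio, F. Stra and D. Trevisan, "A PDE approach to a 2-dimensional matching problem," *Probab. Theory Relat. Fields*, vol. 173, pp. 433–477, 2019.

[7] L. Ambrosio, F. Glaudo and D. Trevisan, "On the optimal map in the 2-dimensional random matching problem," arXiv:1903.12153.

[8] M. Goldman and M. Huesmann, "A fluctuation result for the displacement in the optimal matching problem," arXiv:2105.02915.

[9] V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan, "Exact asymptotics for the 2D Euclidean random matching problem," arXiv:2609.08717, 2026.

[10] W. Huang, R. Wang, Y. Wu and D. Meng, "Exact endpoint asymptotics and almost-sure limits for uniform empirical measures in two dimensions," arXiv:2610.21070, 2026.

[11] P. Morfe, F. Otto and C. Wagner, "A critical drift-diffusion equation: intermittent behavior via geometric Brownian motions on SL(n)," preprint, 2025.

[12] J. Wästlund, "An easy proof of the ζ(2) limit in the random assignment problem," *Electron. Commun. Probab.*, vol. 14, 2009.

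[13] C. Villani, *Topics in Optimal Transportation*. American Mathematical Society, 2003.

[14] M. Mézard and G. Parisi, "The Euclidean matching problem," *J. Phys. France*, vol. 49, 1988.
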